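\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}

\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ndl}{(n,d,\lambda)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Minimum rank of pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{minimum rank} of a graph $G$ is the least rank of a real symmetric matrix whose non-zero off-diagonal entries correspond to the edges of $G$. Random graphs have linear minimum rank, and Kalinowski, Kam\v{c}ev and Sudakov asked whether the same is true of pseudorandom graphs. We prove that every $\ndl$-graph with $d\geq1$ has minimum rank at least $(n-d+\lambda)/(\lambda+1)$, and that this is best possible up to an absolute constant factor throughout the range $\lambda\leq d^2/n$. In particular, the least minimum rank of an optimally pseudorandom graph of density $\frac12+o(1)$ has order $\sqrt n$. The lower bound is a version of Hoffman's bound for matrices which need not be positive semidefinite, and it is attained by an infinite family of strongly regular graphs.
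\end{abstract}

\section{Introduction}

Let $G$ be a simple graph on the vertex set $[n]=\{1,\dots,n\}$. A real symmetric matrix $A$ \emph{represents} $G$ if, for all $i\neq j$, we have $A_{ij}\neq 0$ exactly when $ij$ is an edge. There is no condition on the diagonal. The \emph{minimum rank} $\mr(G)$ is the least rank of a matrix representing $G$. Thus $n-\mr(G)$ is the largest eigenvalue multiplicity that the graph allows, and for this reason the parameter is central to the inverse eigenvalue problem for graphs (see the survey~\cite{fh}).

Upper bounds on the minimum rank come from constructions. For example, Hall~\cite{hall} recently proved that $\mr(G)\leq n-\delta$ for every graph of minimum degree $\delta$. A lower bound has to hold for every choice of the entries, and few methods achieve this. The standard one is zero forcing~\cite{aim}. Colour some vertices black, and let a black vertex with only one non-black neighbour turn that neighbour black. If $Z(G)$ is the least number of initial vertices from which the whole graph becomes black, then $\mr(G)\geq n-Z(G)$.

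On a typical graph this inequality is very weak. Kalinowski, Kam\v{c}ev and Sudakov~\cite{kks} showed that almost all graphs have $n-Z(G)=(2+\sqrt2+o(1))\log_2 n$, while Hall, Hogben, Martin and Shader~\cite{hhms} had shown that almost all graphs have $\mr(G)\geq 0.14n$. The latter proof is a counting argument, so it does not identify a property of random graphs which is responsible for the large rank. The natural candidate is pseudorandomness. Let $G$ be $d$-regular, and let $d=\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues of its adjacency matrix. We call $G$ an \emph{$\ndl$-graph} if $|\lambda_i|\leq\lambda$ for all $i\geq2$ (see~\cite{ks}). Computing $\sum\lambda_i^2$ shows that
\begin{equation}\label{eq:trace}
\lambda^2\geq \frac{d(n-d)}{n-1},
\end{equation}
and graphs which meet this bound up to a constant factor are called \emph{optimally pseudorandom}. The authors of~\cite{kks} proposed the study of the minimum rank of $\ndl$-graphs, and asked whether it is linear when $d$ is linear and $\lambda=o(n)$.

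Some dependence on $\lambda$ is unavoidable, since blowing up a small pseudorandom graph gives dense examples of minimum rank $O(n^2/\lambda^2)$. This observation says nothing about optimally pseudorandom graphs, so the real problem is to find the correct function of $n$, $d$ and $\lambda$. We do this for all dense graphs, and for sparse graphs with $\lambda\leq d^2/n$. Our first result is the lower bound.

\begin{THM}\label{thm:spectral}
Let $G$ be a $d$-regular graph on $n$ vertices with $1\leq d\leq n-2$, and let $\mu=\max_{i\geq2}|1+\lambda_i|$. Then
$$\mr(G)\geq 1+\frac{n-1-d}{\mu}.$$
In particular, if $G$ is an $\ndl$-graph, then $\displaystyle \mr(G)\geq\frac{n-d+\lambda}{\lambda+1}$.
\end{THM}

For $d\leq n/2$ this has order $\frac nd\cdot\frac d\lambda$, whereas the spectral estimate for $Z(G)$ in~\cite{kks} gives a bound of order $\frac nd\log\frac d\lambda$. With $1+\lambda_2$ in place of $\mu$, the right-hand side is Hoffman's bound~\cite{hoffman} on the chromatic number of the complement of $G$. By the work of Lov\'asz~\cite{lovasz}, that bound holds for the rank of \emph{positive semidefinite} matrices representing $G$ (see also~\cite{we}). For general matrices both ends of the spectrum are needed, since $K_{n/2,n/2}$ has $\lambda_2=0$ and minimum rank two.

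Theorem~\ref{thm:spectral} follows from an inequality which requires neither symmetry nor regularity. We write $\|W\|$ for the operator norm of a matrix $W$. An $n\times n$ matrix $A$ has a \emph{non-zero transversal} if there is a permutation $\sigma$ with $A_{\sigma(j)j}\neq0$ for all $j$.

\begin{THM}\label{thm:rank}
Let $A$ be a complex $n\times n$ matrix with a non-zero transversal, and let $W$ be a real $n\times n$ matrix such that $W_{ij}=1$ whenever $A_{ij}\neq0$. Then
$$\rank A\geq\frac{n}{\|W\|}.$$
\end{THM}

The proof adapts Forster's lower bound~\cite{forster} on the rank of matrices with a given sign pattern. Forster's theorem itself can be applied to a zero pattern after squaring all the entries, a device also used by Haviv~\cite{haviv}. However, this may square the rank, and for $d=n/2$ it yields only $\mr(G)=\Omega(\sqrt{n/\lambda})$. We avoid the loss by putting the columns in isotropic position \emph{before} squaring. Scaling arguments have also been used to bound the rank of sparse matrices whose columns have nearly disjoint supports~\cite{bdwy,dsw}.

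We next show that Theorem~\ref{thm:spectral} cannot be improved. The \emph{affine polar graph} $P_k$ has the vertex set $\F_2^k\times\F_2^k$, and distinct vertices $(u,w)$ and $(u',w')$ are adjacent if $(u+u')\cdot(w+w')=0$.

\begin{THM}\label{thm:polar}
For $k\geq1$, the graph $P_k$ is an $\ndl$-graph with $n=4^k$, $d=\frac{n+\sqrt n}{2}-1$ and $\lambda=\frac{\sqrt n}{2}+1$, and
$$\mr(P_k)=\sqrt n.$$
This rank is attained by a positive semidefinite matrix, and it equals the first bound of Theorem~\ref{thm:spectral}.
\end{THM}

\noindent
So the question of~\cite{kks} has a negative answer even for optimally pseudorandom graphs. Two further constructions cover the other values of the parameters.

\begin{THM}\label{thm:examples}
Let $q,Q\geq2$ and $\ell\geq1$ be integers.
\begin{enumerate}
\item There is an $\ndl$-graph $G$ with
$$n=qQ^2\ell,\qquad d=n-1-Q(Q-1)\ell,\qquad \lambda=4Q\ell\qquad\text{and}\qquad \mr(G)\leq 2Q.$$
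\item If $q\leq Q$ and both are powers of two, then there is an $\ndl$-graph $G$ with
$$n=(q-1)Q^2\ell,\qquad d=\frac nq,\qquad \lambda=Q\ell\qquad\text{and}\qquad \mr(G)\leq qQ.$$
\end{enumerate}
\end{THM}

\noindent
As $q\to\infty$, the graphs in (ii) have $\mr(G)=(1+o(1))n/\lambda$, so even the leading constant in Theorem~\ref{thm:spectral} is correct for them. Together, the two parts give the following.

\begin{COR}\label{cor:range}
Let $N,D,\Lambda$ be positive numbers such that $K=\min(D,N-D)\geq1$ and $\sqrt K\leq\Lambda\leq DK/N$. Then there is an $\ndl$-graph $G$ for which $n$, $d$, $n-d$ and $\lambda$ are within an absolute constant factor of $N$, $D$, $N-D$ and $\Lambda$, and
$$\frac{n-d}{2\lambda}\leq\mr(G)\leq\frac{16(n-d)}{\lambda}.$$
\end{COR}

The lower restriction on $\Lambda$ is forced, up to a constant factor, by~\eqref{eq:trace}. The upper restriction is immaterial for graphs of linear degree, because $|\lambda_i|\leq\min(d,n-d)$ for $i\geq2$. For sparse graphs it reads $\lambda\leq d^2/n$, which allows degrees down to $n^{2/3}$. We do not settle the case of sparse graphs with larger $\lambda$.

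Theorems~\ref{thm:spectral} and~\ref{thm:rank} are proved in Section~2. Section~3 contains the dense constructions. In Section~4 we compare the minimum rank with zero forcing on an explicit example, and then generalise that example to obtain the sparse construction. Throughout, $J$ is the all-ones matrix and $\one$ is the all-ones vector.

\section{The spectral bound}

In this section we prove Theorem~\ref{thm:rank} and deduce Theorem~\ref{thm:spectral}. The difficulty is that the non-zero entries of $A$ can have very different sizes. To control them, we choose an inner product in which the directions of the columns are evenly spread. The lemma which provides it is known. It goes back to Barthe~\cite{barthe} and, for vectors in general position, to Forster~\cite{forster}. We include a proof of the complex version that we need.

\begin{LEMMA}\label{lemma:isotropic}
Let $v_1,\dots,v_m$ be non-zero vectors in a $k$-dimensional complex space $U$. Suppose that for $0<l<k$, every $l$-dimensional subspace contains $v_j$ for fewer than $ml/k$ indices $j$. Then there is an inner product on $U$ in which the unit vectors $y_j=v_j/|v_j|$ satisfy
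$$\sum_{j=1}^m|\ip{y_j}{x}|^2=\frac mk\,|x|^2\qquad\text{for all }x\in U.$$
\end{LEMMA}

\begin{proof}
Identify $U$ with $\C^k$, and consider $\Phi(P)=\sum_j\log (v_j^*Pv_j)$ on the positive definite Hermitian matrices $P$ of determinant one. We first show that $\Phi$ attains its infimum.

Take a sequence of matrices along which $\Phi$ tends to the infimum. Write the eigenvalues of a term $P$ as $e^{\theta_1}\geq\dots\geq e^{\theta_k}$, so that $\sum\theta_l=0$. After passing to a subsequence, the corresponding orthonormal eigenbases converge to a basis $e_1,\dots,e_k$. Let $l(j)$ be the least $l$ for which $v_j$ is not orthogonal to $e_l$. There is a constant $c>0$ such that, far enough along the sequence, $v_j^*Pv_j\geq c\,e^{\theta_{l(j)}}$ for all $j$.

For $0<l<k$, let $m_l$ be the number of $j$ with $l(j)\leq l$. The other $m-m_l$ vectors lie in a subspace of dimension $k-l$, so the hypothesis gives $m_l>ml/k$, and hence $m_l-ml/k\geq1/k$. Summation by parts gives
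$$\sum_j\theta_{l(j)}=m\theta_k+\sum_{l<k}m_l(\theta_l-\theta_{l+1})\qquad\text{and}\qquad 0=k\theta_k+\sum_{l<k}l(\theta_l-\theta_{l+1}).$$
Therefore
$$\Phi(P)-m\log c\geq\sum_{l<k}\left(m_l-\frac{ml}{k}\right)(\theta_l-\theta_{l+1})\geq\frac{\theta_1-\theta_k}{k}.$$
Since $\Phi$ is bounded above along the sequence, the numbers $\theta_l$ are bounded, and a subsequence converges to a minimiser $P$.

Use $P$ as the inner product, and pass to coordinates which are orthonormal for it. By minimality, for every traceless Hermitian $S$ the function $t\mapsto\sum_j\log(y_j^*e^{tS}y_j)$ has a minimum at $t=0$. Its derivative there is $\tr\big(S\sum_jy_jy_j^*\big)$, so $\sum_jy_jy_j^*$ is a multiple of the identity. Its trace is $m$, and the lemma follows.
\end{proof}

The columns of $A$ need not satisfy the hypothesis of the lemma. As in other applications of isotropic position (see, e.g.,~\cite{hklm}), we pass to a subspace in which they are as dense as possible. This costs nothing, because what we shall bound is precisely the number of columns per dimension.

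\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $r=\rank A$, let $v_1,\dots,v_n$ be the columns of $A$, and let $\sigma$ give a non-zero transversal. For a non-zero subspace $U$ of the column space, put $T(U)=\{j:v_j\in U\}$. Choose $U$ maximising $|T(U)|/\dim U$ and, subject to this, of least dimension. Write $T=T(U)$, $m=|T|$ and $k=\dim U$. Comparing $U$ with the whole column space gives
\begin{equation}\label{eq:dense}
\frac mk\geq\frac nr.
\end{equation}
By the choice of $U$, the vectors $v_j$ with $j\in T$ satisfy the hypothesis of Lemma~\ref{lemma:isotropic}. Equip $U$ with the resulting inner product, and let $y_j=v_j/|v_j|$.

Let $S=\sigma(T)$. For $i\in S$, the map sending a vector of $U\subseteq\C^n$ to its $i$-th coordinate is a non-zero linear functional on $U$. It is therefore a non-zero multiple of $\ip{\cdot}{x_i}$ for some unit vector $x_i\in U$. For $i\in S$ and $j\in T$, it follows that $\ip{y_j}{x_i}\neq0$ only if $A_{ij}\neq0$, in which case $W_{ij}=1$. Hence
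\begin{equation}\label{eq:mass}
\sum_{i\in S,\,j\in T}W_{ij}|\ip{y_j}{x_i}|^2=\sum_{i\in S}\sum_{j\in T}|\ip{y_j}{x_i}|^2=\frac{m^2}{k}.
\end{equation}

Now we bound the same sum from above. Fix orthonormal coordinates in $U$. For $a,b\in[k]$, define $\xi^{ab}\in\C^S$ and $\eta^{ab}\in\C^T$ by
$$\xi^{ab}_i=\overline{x_i(a)}\,x_i(b),\qquad \eta^{ab}_j=y_j(a)\,\overline{y_j(b)}.$$
Then $|\ip{y_j}{x_i}|^2=\sum_{a,b}\xi^{ab}_i\eta^{ab}_j$. As the $x_i$ and $y_j$ are unit vectors, $\sum_{a,b}|\xi^{ab}|^2=\sum_{a,b}|\eta^{ab}|^2=m$. A submatrix of $W$ has norm at most $\|W\|$, so by the Cauchy--Schwarz inequality the left-hand side of~\eqref{eq:mass} is at most
$$\|W\|\sum_{a,b}|\xi^{ab}|\,|\eta^{ab}|\leq\|W\|\,m.$$
Thus $m/k\leq\|W\|$, and~\eqref{eq:dense} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Let $A$ represent $G$. Its non-zero off-diagonal entries form a $d$-regular bipartite graph between rows and columns. This graph has a perfect matching, so $A$ has a non-zero transversal.

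Let $H$ be the adjacency matrix of the complement of $G$, and let $h=n-1-d$. Then $H\one=h\one$, and the eigenvalues of $H$ on $\one^\perp$ are $-1-\lambda_i$ for $i\geq2$. Since $h>0$ and $\tr H=0$, we have $\mu>0$. The matrix
$$W=J-\frac{n}{h+\mu}\,H$$
equals $1$ on the diagonal and on the edges of $G$. Its eigenvalue on $\one$ is $\frac{n\mu}{h+\mu}$, and its eigenvalues on $\one^\perp$ are at most $\frac{n\mu}{h+\mu}$ in absolute value. Theorem~\ref{thm:rank} gives $\rank A\geq(h+\mu)/\mu$. The last statement of the theorem follows from $\mu\leq\lambda+1$.
\end{proof}

The proof applies to any complex matrix which vanishes on the non-edges of $G$ and has a non-zero transversal. In particular, the same bound holds for Haemers' minrank~\cite{haemers} over $\R$ and $\C$, where the diagonal has to be non-zero and the entries on the edges are arbitrary.

\section{Dense graphs}

Here we prove Theorem~\ref{thm:polar} and Theorem~\ref{thm:examples}~(i). To represent the affine polar graph, we take the orbit of a generic vector under the real Pauli matrices. The symmetry produces the required zeros, and genericity prevents any others.

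\begin{proof}[Proof of Theorem~\ref{thm:polar}]
The graph $P_k$ is a Cayley graph of $\F_2^k\times\F_2^k$, so the characters form an eigenbasis. If $\theta$ is the eigenvalue of the character indexed by $(\alpha,\beta)$, then
$$1+\theta=\sum_{u,w}\frac{1+(-1)^{u\cdot w}}{2}\,(-1)^{\alpha\cdot u+\beta\cdot w}.$$
This equals $2^{2k-1}+2^{k-1}$ for $(\alpha,\beta)=(0,0)$, and $(-1)^{\alpha\cdot\beta}2^{k-1}$ otherwise. We obtain the stated values of $d$ and $\lambda$, as well as $\mu=2^{k-1}$ and $n-1-d=2^{k-1}(2^k-1)$. By Theorem~\ref{thm:spectral}, $\mr(P_k)\geq2^k$.

For the upper bound, let $g:\F_2^k\to\R$ be a function whose values are algebraically independent over $\mathbb Q$. Assign to the vertex $(u,w)$ the vector in $\R^{\F_2^k}$ with coordinates $(-1)^{w\cdot z}g(z+u)$, $z\in\F_2^k$. For two vertices $(u,w)$ and $(u',w')$, put $a=u+u'$ and $b=w+w'$. Up to sign, the inner product of their vectors is
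$$\sum_z(-1)^{b\cdot z}g(z)g(z+a).$$
If $a\cdot b=1$, then the terms for $z$ and $z+a$ cancel and the sum vanishes. If $a\cdot b=0$, then every monomial $g(z)g(z+a)$ has coefficient $\pm2$, or $\pm1$ when $a=0$, so the sum is non-zero. Thus the Gram matrix of these vectors represents $P_k$, and its rank is at most $2^k$.
\end{proof}

The second construction uses no algebraic structure. Split the vertices into $Q$ classes, and let each vertex show a number to each class. Two vertices in different classes are non-adjacent when each shows the same number to the class of the other. This condition can be tested by a matrix of rank $2Q$, and a good expander tells us how to choose the numbers so that the graph is pseudorandom.

Recall that a \emph{$q$-fold cover} of a graph is obtained by replacing each vertex by $q$ vertices and each edge by a perfect matching between the two corresponding sets. Its spectrum contains that of the original graph, and the remaining eigenvalues are called \emph{new}. We use the following special case of a theorem of Hall, Puder and Sawin~\cite{hps}, which for $q=2$ is due to Marcus, Spielman and Srivastava~\cite{mss}.

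\begin{THM}[\cite{hps}]\label{thm:cover}
For all $q,Q\geq2$, the complete bipartite graph $K_{Q,Q}$ has a $q$-fold cover all of whose new eigenvalues are at most $2\sqrt{Q-1}$ in absolute value.
\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:examples} (i)]
First let $\ell=1$. Take a cover as in Theorem~\ref{thm:cover}. Call one of its sides $X$, and identify the other with $[Q]\times[q]$, where $\{b\}\times[q]$ replaces the $b$-th vertex of that side of $K_{Q,Q}$. Every $x\in X$ has a unique neighbour in $\{b\}\times[q]$, which we denote by $(b,f(x,b))$. For all $b$ and $i$, exactly $Q$ elements $x\in X$ have $f(x,b)=i$. The eigenvalues of $K_{Q,Q}$ other than $\pm Q$ are zero, so every $z\in\R^X$ with zero sum satisfies
\begin{equation}\label{eq:cover}
\sum_{b\in[Q]}\sum_{i\in[q]}\Bigg(\sum_{x:\,f(x,b)=i}z(x)\Bigg)^2\leq4(Q-1)|z|^2.
\end{equation}

Let $G$ be the graph on $X\times[Q]$ in which two distinct vertices $(x,b)$ and $(x',b')$ are \emph{non-adjacent} if and only if
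$$b\neq b'\qquad\text{and}\qquad f(x,b')=f(x',b).$$
It has $n=qQ^2$ vertices. We call the sets $X\times\{b\}$ classes. A vertex has exactly $Q$ non-neighbours in each class other than its own, so $d=n-1-Q(Q-1)$.

To bound the rank, define a matrix $F$ by
$$F_{(x,b),(x',b')}=\begin{cases} f(x,b'), & b<b',\\ 1, & b=b',\\ -f(x,b'), & b>b'.\end{cases}$$
A column of $F$ depends only on $b'$, so $A=F+F^{\mathsf T}$ has rank at most $2Q$. The entry of $A$ in position $((x,b),(x',b'))$ is $2$ if $b=b'$, and $\pm\big(f(x,b')-f(x',b)\big)$ otherwise. Hence $A$ represents $G$.

To bound the eigenvalues, let $H$ be the adjacency matrix of the complement of $G$. The vectors which are constant on each class form an invariant subspace of $H$. On this subspace, $\one$ has the eigenvalue $Q(Q-1)$ and the other eigenvalues equal $-Q$. The orthogonal complement consists of the vectors $z$ with zero sum on each class. For such a vector, put $s(b,b',i)=\sum_{x:\,f(x,b')=i}z(x,b)$. Then
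$$|z^{\mathsf T}Hz|=\Bigg|\sum_{b\neq b'}\sum_{i}s(b,b',i)\,s(b',b,i)\Bigg|\leq\sum_{b,b',i}s(b,b',i)^2\leq4(Q-1)|z|^2,$$
where the last step applies~\eqref{eq:cover} to each class. So all the eigenvalues of $H$ on $\one^\perp$ are at most $4(Q-1)$ in absolute value.

For general $\ell$, replace every vertex of $G$ by a clique of $\ell$ copies. Since the diagonal of $A$ is non-zero, the new graph is represented by $A\otimes J_\ell$, which has the same rank as $A$. Its complement has the adjacency matrix $H\otimes J_\ell$. This gives the stated $n$ and $d$, and $|\lambda_i|\leq1+4(Q-1)\ell\leq4Q\ell$ for $i\geq2$.
\end{proof}

\section{Sparse graphs}

Our sparse construction generalises an elementary identity, which we first illustrate on a graph considered in~\cite{kks}. For odd $m\geq5$, the vertices of $G_m$ are the vectors of odd weight in $\F_2^m$ other than the all-ones vector, and distinct $x$ and $y$ are adjacent if $x\cdot y=1$. This graph has $n=2^{m-1}-1$ vertices and is regular of degree $\frac{n-3}{2}$. It was observed in~\cite{kks} that $n-Z(G_m)\leq m$. The minimum rank turns out to be exponentially larger.

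\begin{PROP}\label{prop:ip}
The graph $G_m$ satisfies $\sqrt{n+1}\leq\mr(G_m)\leq3\sqrt{n+1}$.
\end{PROP}

\begin{proof}
Write $m=2k+1$, so that $\sqrt{n+1}=2^k$. Consider the matrix with entries $-(-1)^{x\cdot y}$, indexed by all $4^k$ vectors of odd weight. The sum of two distinct such vectors is neither zero nor the all-ones vector, so the rows are orthogonal and the norm is $2^k$. Its restriction $W$ to the vertices of $G_m$ equals $1$ on the edges and on the diagonal. As $G_m$ is regular, a matrix representing it has a non-zero transversal. Theorem~\ref{thm:rank} gives $\mr(G_m)\geq(4^k-1)/2^k>2^k-1$.

For the upper bound, split each vector as $x=(x_1,x_2)\in\F_2^k\times\F_2^{k+1}$. The symmetric matrix with entries
\begin{equation}\label{eq:halves}
(-1)^{x_1\cdot y_1}-(-1)^{x_2\cdot y_2}
\end{equation}
has rank at most $2^k+2^{k+1}$, and its non-zero entries are those with $x\cdot y=1$.
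\end{proof}

The expression~\eqref{eq:halves} is too simple for us to claim it as new, but its mechanism is what we need. It is a sum of two low-rank $\pm1$ matrices which cancel half of the time. To reach density $1/q$, we look for $q$ such matrices whose entries in each position either all agree or sum to zero. We index them by the points of an affine subspace and use the fact that squaring is additive in characteristic two.

\begin{proof}[Proof of Theorem~\ref{thm:examples} (ii)]
First let $\ell=1$. Let $\F$ be the field of order $Q$, and let $\chi(z)=(-1)^{\Tr z}$, where $\Tr:\F\to\F_2$ is the trace. Every element of $\F$ has a unique square root, and $\chi(z^2)=\chi(z)$. Fix an additive subgroup $T\subseteq\F$ of order $q$. Then $T^\perp=\{z:\chi(tz)=1\text{ for all }t\in T\}$ has index $q$, and the functions $g_t(c)=\chi(tc)$ with $t\in T$ are the characters of $\F/T^\perp$.

Let $\Omega=\F\times\F\times(\F/T^\perp)$. For $x=(a,b,c)$ and $x'=(a',b',c')$ in $\Omega$, put
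$$\varphi(x,x')=\sqrt{aa'}+ab'+a'b+c+c'\ \in\ \F/T^\perp.$$
Let $B$ be the symmetric matrix with $B_{xx'}=1$ if $\varphi(x,x')=0$, and $B_{xx'}=0$ otherwise. Thus
\begin{equation}\label{eq:fourier}
B_{xx'}=\frac1q\sum_{t\in T}\chi\big(t\varphi(x,x')\big).
\end{equation}
Let $V=\{(a,b,c)\in\Omega:a\notin T^\perp\}$. Since $\varphi(x,x)=a+T^\perp$, the restriction of $B$ to $V$ has zero diagonal, and so it is the adjacency matrix of a graph $G$. This graph has $n=(q-1)Q^2$ vertices. Given $x$, $a'$ and $b'$, exactly one of the $q$ values of $c'$ gives $\varphi(x,x')=0$. Hence $G$ is regular of degree $d=n/q$.

We now bound the eigenvalues. For $t\neq0$, let $H_t$ be the matrix indexed by $\F\times\F$ with entries $\chi\big(t(\sqrt{aa'}+ab'+a'b)\big)$. The inner product of its rows $(a_1,b_1)$ and $(a_2,b_2)$ is
$$\sum_{a'}\chi\Big(t\big(\sqrt{a_1a'}+\sqrt{a_2a'}+(b_1+b_2)a'\big)\Big)\sum_{b'}\chi\big(t(a_1+a_2)b'\big).$$
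The sum over $b'$ vanishes unless $a_1=a_2$, and in that case the sum over $a'$ vanishes unless $b_1=b_2$. So $H_t$ has orthogonal rows of length $Q$, and $\|H_t\|=Q$. By~\eqref{eq:fourier},
$$B-\frac1qJ=\sum_{t\in T\setminus\{0\}}H_t\otimes\frac{g_tg_t^{\mathsf T}}{q}.$$
The matrices $g_tg_t^{\mathsf T}/q$ are the orthogonal projections onto pairwise orthogonal lines, so $\|B-J/q\|=Q$. The restriction of $B-J/q$ to $V$ therefore has norm at most $Q$. As $d=n/q$, its eigenvalues are $0,\lambda_2,\dots,\lambda_n$, and $G$ is an $(n,d,Q)$-graph.

To bound the rank, we change the signs of the entries of $B$, setting $A_{xx'}=\chi(bb')B_{xx'}$ for $x,x'\in V$. This matrix is symmetric, has zero diagonal and represents $G$. Since $\chi(t^2aa')=\chi(t\sqrt{aa'})$, we have
$$\chi\big((b+ta)(b'+ta')\big)=\chi(bb')\,\chi\big(t(\sqrt{aa'}+ab'+a'b)\big).$$
Combining this with~\eqref{eq:fourier} gives
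$$A_{xx'}=\frac1q\sum_{t\in T}g_t(c)\,\chi\big((b+ta)(b'+ta')\big)\,g_t(c').$$
In the summand indexed by $t$, the row of $x$ is determined up to sign by $b+ta\in\F$. So each summand has rank at most $Q$, and $\rank A\leq qQ$.

For general $\ell$, replace every vertex by $\ell$ pairwise non-adjacent copies. This multiplies $n$, $d$ and the non-zero eigenvalues by $\ell$, and the new graph is represented by $A\otimes J_\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
A graph with an edge has $\lambda\geq1$, so the lower bound follows from Theorem~\ref{thm:spectral}. For the construction, put $\ell=\lfloor\Lambda^2/K\rfloor\geq1$.

If $D>N/2$, apply Theorem~\ref{thm:examples}~(i) with $q=\lfloor N/K\rfloor$ and $Q=\lfloor2K/\Lambda\rfloor$, both of which are at least two. Then $n=\Theta(N)$, $d\geq n/2$, $n-d=\Theta(K)$ and $\lambda=\Theta(\Lambda)$. Moreover, $(n-d)/\lambda\geq(Q-1)/4\geq Q/8$, which gives the upper bound.

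If $D\leq N/2$, then $K=D$ and $D/\Lambda\geq N/D\geq2$. Apply Theorem~\ref{thm:examples}~(ii), taking for $q$ and $Q$ the largest powers of two not exceeding $N/D$ and $D/\Lambda$ respectively. Then $n=\Theta(N)$, $d=\Theta(D)$, $n-d\geq n/2$ and $\lambda=\Theta(\Lambda)$. Finally, $qQ\leq2n/\lambda\leq4(n-d)/\lambda$.
\end{proof}

\section{Concluding Remarks}

\begin{itemize}
\item The range $d^2/n\ll\lambda\ll d$ remains open. The matrices in Theorem~\ref{thm:examples}~(ii) are signed adjacency matrices, and no such matrix can match Theorem~\ref{thm:spectral} in this range. Indeed, a signed adjacency matrix $A$ of an $\ndl$-graph has $\tr A^2=nd$ and $\tr A^4\leq\sum\lambda_i^4\leq d^4+\lambda^2nd$, so
$$\rank A\geq\frac{(\tr A^2)^2}{\tr A^4}\geq\frac12\min\left(\frac{n^2}{d^2},\frac{nd}{\lambda^2}\right).$$
We do not know how much smaller the rank can be when the entries have different sizes.

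\item Let $r_m$ be the least rank of a complex matrix indexed by $\F_2^m$ whose non-zero entries are those with $x\cdot y=1$. Applying Theorem~\ref{thm:rank} to the rows and columns of the non-zero vectors, with $W_{xy}=-(-1)^{x\cdot y}$, and using~\eqref{eq:halves}, we get
$$2^{m/2}-1\leq r_m\leq2^{\lfloor m/2\rfloor}+2^{\lceil m/2\rceil}.$$
De Wolf~\cite{dewolf} showed that the nondeterministic quantum communication complexity of the inner product is $\log_2r_m+O(1)$, so this complexity is $m/2+O(1)$. The same order $2^{m/2}$ has recently been announced for the sign-rank of this pattern, in work which we know only through the references of~\cite{pp}. Neither statement formally implies the other.

\item Theorems~\ref{thm:spectral} and~\ref{thm:rank} hold for matrices $A$ over any field of characteristic zero, since the entries generate a field which embeds in $\C$. They fail over $\F_2$, where the matrix with entries $x\cdot y$ has the pattern of $G_m$ and rank at most $m$.

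\item For the Paley graph on $n$ vertices, Theorem~\ref{thm:spectral} gives $\mr(G)\geq\sqrt n$. Is its minimum rank linear? Theorem~\ref{thm:polar} shows that a proof would have to use more than strong regularity and optimal eigenvalues. Our results also leave open the asymptotic value of the minimum rank of the random graph.
\end{itemize}

\end{document}
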